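\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Conf}{Conf}

\title[Hyperspace selections and weak orderability]{Continuous hyperspace selections, sums of primes and weak orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

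\begin{document}

\begin{abstract}
Gutev and Nogura asked whether a space that admits a continuous choice of one point from each pair must admit a continuous choice from each set of at most $n$ points, for every $n$. We show that this fails already for triples in a complete metric space, and we determine all implications of this kind. A continuous selection for the sets of at most $n$ points yields one for the sets of exactly $m$ points, in every Hausdorff space, if and only if $m$ is not a sum of primes greater than $n$. All the counterexamples are completely metrizable. In particular, the weak orderability problem of van Mill and Wattel has a negative answer for metrizable spaces. The same construction gives a completely metrizable space with a continuous selection for its compact subsets, and a first countable zero-dimensional space with a continuous selection for all its closed subsets, neither of which is weakly orderable. The proofs adapt a permutation argument from the theory of continuous spectrum-shrinking maps.
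\end{abstract}

\maketitle

\section{Introduction}

Continuous choice functions on hyperspaces are closely tied to linear orders. For a Hausdorff space $X$, let $\F(X)$ be the set of its nonempty closed subsets with the Vietoris topology. Let $\K(X)$, $\F_n(X)$ and $[X]^m$ be the subspaces formed by the compact sets, the sets of at most $n$ points and the sets of exactly $m$ points. A \emph{selection} for a family $\mathcal D\subseteq\F(X)$ is a map $f:\mathcal D\to X$ such that
\[
 f(A)\in A,\qquad A\in\mathcal D.
\]
A selection for $\F_2(X)$ is called a \emph{weak selection}. The space $X$ is \emph{weakly orderable} if it carries a linear order whose open rays are open sets. In that case $A\mapsto\min A$ is a continuous selection for every $\F_n(X)$.

Michael~\cite{Michael1951} proved that a connected space with a continuous weak selection is weakly orderable. Van Mill and Wattel~\cite{vMW1981} obtained the same conclusion for compact spaces and asked whether it holds in general. Positive answers were later given for locally connected spaces by Nogura and Shakhmatov~\cite{NS1997} and for second countable spaces by Gutev~\cite{Gutev2007}. Hru\v{s}\'ak and Mart\'inez-Ruiz~\cite{HM2009} found a counterexample. It is a separable Isbell--Mr\'owka space and is not metrizable. To our knowledge, two natural forms of the problem have remained open: the form for metrizable spaces, and the form in which a continuous selection is given on the whole of $\F(X)$. We refer to~\cite{GN2004,GN2007,Gutev2014} for this circle of questions.

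A companion problem was posed by Gutev and Nogura~\cite{GN2004,GN2007}. Is there a space that has a continuous weak selection, but no continuous selection for $\F_n(X)$ for some $n>2$? Such a space cannot be weakly orderable. It cannot be separable either, since a separable space with a continuous weak selection has a continuous selection for all its finite subsets~\cite{HM2009}. Thus the example of~\cite{HM2009} does not answer this question. The partial results known to us are all positive. Garc\'ia-Ferreira, Gutev and Nogura~\cite{GGN2008} passed from $\F_3(X)$ to $\F_4(X)$, and Gutev~\cite{Gutev2010} passed from $\F_{2k+1}(X)$ to $\F_{2k+2}(X)$. Cruz Chapital~\cite{Cruz} passed from $\F_n(X)$ to $[X]^m$ for composite $m$ with $n\le m\le2n$. The step from pairs to triples was left undecided.

Our approach comes from a different selection problem. Gogi\'c~\cite[Theorem~3.1]{Gogic2026} characterized the continuous spectrum-shrinking maps between finite-dimensional power-associative algebras, using an argument that originates in work of Chirvasitu, Gogi\'c and Toma\v{s}evi\'c~\cite{CGT2026}. A continuous choice among distinct labeled roots is described by discrete data, and these data are constant on a connected parameter space. They are therefore invariant under the permutations of the roots realized in that space. Counting points in orbits gives a linear Diophantine condition, and an explicit construction shows that this condition is the only obstruction.

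In this paper we carry out the same program for hyperspace selections. Our main result, Theorem~\ref{thm:main}, states that a continuous selection for $\F_n(X)$ always yields one for $[X]^m$ if and only if the equation
\begin{equation}\label{eq:primes}
 \sum_{p\text{ prime},\ p>n}p\,\ell_p=m
\end{equation}
has no solution in nonnegative integers $\ell_p$. Every solution is realized by a completely metrizable counterexample. The case $n=2$, $m=3$ answers the question of Gutev and Nogura, and also the question of van Mill and Wattel for metrizable spaces. The theorem further shows that a continuous selection for $\F(X)$ does not imply weak orderability. No set-theoretic assumptions beyond ZFC are used.

The condition on sums of primes is classical in another setting. Mostowski~\cite{Mostowski1945} showed that it governs the corresponding implications between axioms of choice for finite sets. Our proof of the positive implication is a continuous version of his group-theoretic argument. The new part is the construction of the counterexamples.

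The permutation argument cannot be used in its original form. By Michael's theorem, the components of a space with a continuous weak selection are weakly orderable, so no loop of finite configurations can permute their points. We therefore start with a graph that has many such loops and cut every edge just short of both its ends. A continuous selection is still constant along each remaining arc. The gaps are arranged along a tree in such a way that no continuous selection can jump across enough of them (Lemma~\ref{lem:permutation}). Nevertheless, they leave room to turn any symmetric choice rule on a finite set into a continuous selection (Propositions~\ref{prop:selection} and~\ref{prop:metric}). The underlying incidence structure, in which each isolated point lies in the neighborhoods of two others, is reminiscent of Heath's V-space~\cite{Heath1964}.

Section~\ref{sec:prelim} collects the topological and combinatorial preliminaries. Section~\ref{sec:main} constructs the spaces and proves the main theorem. Section~\ref{sec:consequences} compares the hyperspaces $\F_n(X)$ with one another, lists small cases and discusses the limits of the construction.

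\section{Preliminaries}\label{sec:prelim}

All spaces are Hausdorff. A space is \emph{zero-dimensional} if it has a base of clopen sets. We put $\N_0:=\{0,1,2,\ldots\}$. In a linearly ordered set, $(\leftarrow,z)$, $(\leftarrow,z]$, $(z,\rightarrow)$ and $[z,\rightarrow)$ denote the rays determined by $z$.

\subsection{Hyperspaces and indices}

The Vietoris topology on $\F(X)$ is generated by the sets $\{A:A\subseteq U\}$ and $\{A:A\cap U\ne\emptyset\}$ with $U\subseteq X$ open. Thus meeting an open set and missing a closed set are open conditions on $A$. To treat the cases together, we write $\F_\infty(X):=\F(X)$.

For a nonempty finite set $I$, let $\Conf_I(X)\subseteq X^I$ be the space of families of pairwise distinct points. A selection $f$ for $[X]^{|I|}$ determines an \emph{index map} $\iota_f:\Conf_I(X)\to I$ by
\[
 f(\{x_i:i\in I\})=x_{\iota_f(x)},\qquad x\in\Conf_I(X).
\]
The following elementary observation plays the role of~\cite[Lemma~3.3(b)]{Gogic2026}.

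\begin{lemma}\label{lem:index}
A selection $f$ for $[X]^{|I|}$ is continuous if and only if $\iota_f$ is locally constant.
\end{lemma}

\begin{proof}
Given $x\in\Conf_I(X)$, choose pairwise disjoint open sets $U_i\ni x_i$. The map $y\mapsto\{y_i:i\in I\}$ is a homeomorphism of $\prod_iU_i$ onto an open subset of $[X]^{|I|}$. In this chart $f$ is the map $y\mapsto y_{\iota_f(y)}$, whose value lies in $U_i$ exactly when $\iota_f(y)=i$. Hence it is continuous if and only if $\iota_f$ is locally constant.
\end{proof}

\subsection{Finite patterns}

Let $n\in\{2,3,\ldots\}\cup\{\infty\}$. An \emph{$n$-rule} on a finite set $S$ assigns to each nonempty $A\subseteq S$ with $|A|\le n$ an element $c(A)\in A$. It is \emph{invariant} under a permutation $g$ of $S$ if $c(gA)=g(c(A))$ for all such $A$.

\begin{lemma}\label{lem:groups}
Let $n\ge2$ and $m\ge1$ be integers and let $S$ be a set of $m$ elements.
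\begin{enumerate}[label=\textup{(\alph*)}]
\item A group $G$ of permutations of $S$ leaves some $n$-rule invariant if and only if every prime divisor of $|G|$ exceeds $n$.
\item There is such a group with no common fixed point in $S$ if and only if~\eqref{eq:primes} has a solution in nonnegative integers.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If a prime $p\le n$ divides $|G|$, then $G$ contains an element $g$ of order $p$, and $g$ has an orbit $A$ of size $p$. For an invariant rule, $c(A)$ would be a fixed point of $g$ in $A$, which is impossible.

Conversely, suppose that all prime divisors of $|G|$ exceed $n$, and let $|A|\le n$. The orbits in $A$ of the stabilizer of $A$ have sizes that divide $|G|$ and are at most $n$, so they are singletons. We may therefore choose $c(A)\in A$ arbitrarily for one set $A$ in each $G$-orbit and define $c(gA):=g(c(A))$ unambiguously.

(b) If $G$ has no fixed point, the size of each orbit is a divisor of $|G|$ greater than $1$, hence a multiple of a prime greater than $n$. Adding these sizes gives a solution of~\eqref{eq:primes}. Conversely, given a solution, take the group generated by a permutation with $\ell_p$ cycles of length $p$ for each $p$.
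\end{proof}

A \emph{pattern} is a triple $(R,S,\Gamma)$, where $R$ and $S$ are nonempty finite sets and $\Gamma$ is a nonempty set of injections $R\to S$. It is \emph{$n$-admissible} if there are $n$-rules $c_R$ on $R$ and $c_S$ on $S$ such that
\begin{equation}\label{eq:compatible}
 c_S(\gamma(A))=\gamma(c_R(A)),\qquad \gamma\in\Gamma,\quad \emptyset\ne A\subseteq R,\quad |A|\le n.
\end{equation}
For example, $(S,S,G)$ is $n$-admissible for every group $G$ as in Lemma~\ref{lem:groups}(a).

\subsection{An ordered tree}

Let $T$ be the set of finite sequences in $\N_0$, called \emph{nodes}, and let $\Omega$ be the set of infinite sequences, called \emph{branches}. Nodes and branches together are called \emph{vertices}. We write $|b|$ for the length of a node $b$, $b\cat j$ for its extension by $j$, and $\eta|k:=(\eta(0),\ldots,\eta(k-1))$ for $\eta\in\Omega$.

An \emph{edge} is an element $e=(\eta,k)$ of $E:=\Omega\times\N_0$. We say that $e$ has node $\eta|k$, branch $\eta$ and \emph{index} $j(e):=\eta(k)$. For each branch $\eta$ we introduce a further symbol $\eta^+$, and we set
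\[
 L:=T\sqcup E\sqcup\Omega\sqcup\{\eta^+:\eta\in\Omega\}.
\]

For a node $b$, let the \emph{block} $K_b$ consist of $b$ and all edges with node $b$. Well-order $K_b$ so that edges of smaller index come first and $b$ comes last. For a branch $\eta$, let $K_\eta:=\{\eta,\eta^+\}$ with $\eta<\eta^+$. Order the vertices lexicographically, with each sequence preceding its proper extensions, and order $L$ as the corresponding ordered sum of the blocks. The \emph{cone} $C_b$ of a node $b$ is the union of the blocks $K_v$ over all vertices $v$ that extend $b$, including $b$ itself. The following properties are immediate from these definitions.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The cone $C_b$ is an interval. It consists of $K_b$ followed by $C_{b\cat0},C_{b\cat1},\ldots$ in this order.
\item\label{L2} We have $\bigcap_lC_{\eta|l}=\{\eta,\eta^+\}$ and $(\eta,0)<(\eta,1)<\cdots<\eta$. The edge $(\eta,k)$ lies in $C_{\eta|l}$ exactly when $k\ge l$. If $\eta$ does not extend $b$, then $C_b$ contains neither $\eta$ nor any edge with branch $\eta$.
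\item\label{L3} The set $C_{\eta|l}\cap(\eta^+,\rightarrow)$ is the union of the cones $C_{(\eta|k)\cat j}$ with $k\ge l$ and $j>\eta(k)$.
\end{enumerate}

\section{Main result}\label{sec:main}

The first part of the main theorem gives the exact criterion for finite sets. The other two parts concern selections for larger hyperspaces.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For integers $n\ge2$ and $m\ge1$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every Hausdorff space $X$ with a continuous selection for $\F_n(X)$ has a continuous selection for $[X]^m$;
\item every completely metrizable space $X$ with a continuous selection for $\F_n(X)$ has a continuous selection for $[X]^m$;
\item equation~\eqref{eq:primes} has no solution in nonnegative integers.
\end{enumerate}
\item There is a completely metrizable space $X$ that has a continuous selection for $\K(X)$ and is not weakly orderable.
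\item There is a first countable zero-dimensional Hausdorff space $Y$ that has a continuous selection for $\F(Y)$ and is not weakly orderable.
\end{enumerate}
\end{theorem}

All the examples come from one construction. Until the proof of the theorem, we fix a pattern $(R,S,\Gamma)$ and a sequence $(\gamma_j)_{j\in\N_0}$ in $\Gamma$ in which every element of $\Gamma$ occurs infinitely often. For an edge $e$ we put $\gamma_e:=\gamma_{j(e)}$.

\subsection{The zero-dimensional model}

Let
\[
 Y:=(T\times S)\sqcup(E\times R)\sqcup(\Omega\times R)\sqcup\{\eta^+:\eta\in\Omega\}.
\]
Define $\pi:Y\to L$ as the first coordinate on the three products, and by $\pi(\eta^+):=\eta^+$. We say that $y$ lies \emph{over} $\pi(y)$. The points of $E\times R$ are declared isolated. The basic neighborhoods of the other points are, for $l\in\N_0$,
\begin{align*}
 \Sigma_l(b,s)&:=\{(b,s)\}\cup\{(e,r): e\text{ has node }b,\ j(e)\ge l,\ \gamma_e(r)=s\},\\
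 \Sigma_l(\eta,r)&:=\{(\eta,r)\}\cup\{((\eta,k),r):k\ge l\},\\
 W_l(\eta)&:=\pi^{-1}\bigl(C_{\eta|l}\cap[\eta^+,\rightarrow)\bigr),
\end{align*}
for $(b,s)$, $(\eta,r)$ and $\eta^+$, respectively. A set is open if it contains a basic neighborhood of each of its points.

For a vertex $v$, the sets $\Sigma(v,x):=\Sigma_0(v,x)$ are the \emph{sheets} of $v$. Here $x\in S$ if $v$ is a node and $x\in R$ if $v$ is a branch. The sheets of $v$ are pairwise disjoint, and we denote their union by $\Sigma(v)$. Note that $\Sigma(b)=\pi^{-1}(K_b)$ for a node $b$. The map $\pi$ sends each sheet of $v$ injectively onto a well-ordered set with last element $v$.

\begin{lemma}\label{lem:topology}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $z\in L$, the sets $\pi^{-1}(\leftarrow,z)$ and $\pi^{-1}(z,\rightarrow)$ are open. For an edge $e$ and a branch $\eta$, the sets $\pi^{-1}(\leftarrow,e)$ and $\pi^{-1}(\leftarrow,\eta]$ are clopen.
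\item The sets $\pi^{-1}(C_b)$, the sheets and all basic neighborhoods are clopen. The space $Y$ is Hausdorff, first countable and zero-dimensional.
\item For each $A\in\F(Y)$, the set $\pi(A)$ has a least element $\mu(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi(y)\ne z$. We find a basic neighborhood of $y$ lying over the same side of $z$ as $y$. This is trivial if $y$ lies over an edge. If $y=(b,s)$ and $z\notin K_b$, any basic neighborhood will do, because $K_b$ is an interval. If $y=(b,s)$ and $z$ is an edge in $K_b$, take $l>j(z)$. Suppose that $y$ lies over $\eta$ or $\eta^+$. If $z$ is the other element of $K_\eta$, any basic neighborhood will do. Otherwise choose $l$ with $z\notin C_{\eta|l}$; the $l$th basic neighborhood of $y$ lies over the interval $C_{\eta|l}$.

The complement of $\pi^{-1}(\leftarrow,e)$ is the union of $\pi^{-1}(e,\rightarrow)$ and a set of isolated points. Finally, $(\leftarrow,\eta]=(\leftarrow,\eta^+)$, and its complement is $(\eta,\rightarrow)$.

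(b) The basic neighborhoods of a point over a node or an edge lie over one block. For $l=|b|$, the $l$th basic neighborhood of a point over $\eta$ or $\eta^+$ lies over $C_{\eta|l}$, which is equal to $C_b$ or disjoint from it. Hence $\pi^{-1}(C_b)$ is clopen. By (a), so is $W_l(\eta)$.

The sets $\Sigma_l(v,x)$ are open, since all their points other than $(v,x)$ are isolated. The sheet $\Sigma(b,s)$ is disjoint from all other sheets of nodes, and from $\Sigma_l(\eta,r)$ and $W_l(\eta)$ when $l>|b|$. It is therefore closed. The sheet $\Sigma(\eta,r)$ is disjoint from all other sheets of branches, from $\Sigma_l(b,s)$ when $l>\eta(|b|)$, and from $W_0(\eta)$. By~\ref{L2}, it is also disjoint from $W_l(\zeta)$ when $\zeta|l\ne\eta|l$. So it too is closed. Each $\Sigma_l(v,x)$ arises from a sheet by deleting isolated points, and is thus closed.

Points over different elements of $L$ are separated by the open sets in (a). Distinct points over the same element are isolated or lie in different sheets of one vertex. Hence $Y$ is Hausdorff, and the remaining assertions follow.

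(c) Start with the empty node, whose cone is $L$. Suppose that $\pi(A)$ meets $C_b$ and has no element before $C_b$. If $\pi(A)$ meets the well-ordered set $K_b$, we are done. Otherwise pass to the first cone $C_{b\cat j}$ that meets $\pi(A)$. If this process never stops, it produces a branch $\eta$ such that $\pi(A)$ meets every $C_{\eta|l}$ and misses $(\leftarrow,\eta)$. If $\eta\in\pi(A)$, it is the least element. If not, then $A$ meets every $W_l(\eta)$. Since $A$ is closed, it contains $\eta^+$, and $\eta^+$ is the least element of $\pi(A)$.
\end{proof}

\begin{proposition}\label{prop:selection}
If the pattern is $n$-admissible, where $2\le n\le\infty$, then $Y$ has a continuous selection for $\F_n(Y)$.
\end{proposition}

\begin{proof}
Fix rules $c_R$ and $c_S$ satisfying~\eqref{eq:compatible}. Below, $A$ and $B$ denote members of $\F_n(Y)$.

\emph{Step~1: a selection at each vertex.}
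Let $v$ be a vertex, and suppose that $A$ meets $\Sigma(v)$. Put
\[
 A_v:=\{x:A\cap\Sigma(v,x)\ne\emptyset\}.
\]
Then $1\le|A_v|\le n$. Let $x$ be $c_S(A_v)$ if $v$ is a node and $c_R(A_v)$ if $v$ is a branch. Define $f_v(A)$ to be the point of $A\cap\Sigma(v,x)$ whose image under $\pi$ is least.

We claim that $f_v$ is continuous on the open set of all $A$ that meet $\Sigma(v)$. Since $v$ has finitely many sheets and they are clopen, $B_v=A_v$ for $B$ near $A$. So $f_v(B)$ is chosen from the same sheet $\Sigma:=\Sigma(v,x)$. Put $y:=f_v(A)$. If $y$ lies over an edge $e$, then every $B$ near $A$ contains the isolated point $y$ and misses the closed set $\Sigma\cap\pi^{-1}(\leftarrow,e)$, so $f_v(B)=y$. Otherwise $A\cap\Sigma=\{y\}$. For each $l$, every $B$ near $A$ then misses the closed set $\Sigma\setminus\Sigma_l(v,x)$, so $f_v(B)\in\Sigma_l(v,x)$. This proves the claim.

\emph{Step~2: definition of the selection.}
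Say that $A$ \emph{follows} a branch $\eta$ if
\[
 A\cap\pi^{-1}(\leftarrow,\eta]\subseteq\Sigma(\eta).
\]
By Lemma~\ref{lem:topology}, this means that $A$ misses a certain clopen set, so it is a clopen condition on $A$. Define
\[
 f(A):=
 \begin{cases}
  \eta^+&\text{if }\mu(A)=\eta^+,\\
  f_v(A)&\text{if }\mu(A)\text{ is a vertex }v,\\
  f_\eta(A)&\text{if }\mu(A)\text{ is an edge }(\eta,k)\text{ and }A\text{ follows }\eta,\\
  f_{\eta|k}(A)&\text{if }\mu(A)\text{ is an edge }(\eta,k)\text{ and }A\text{ does not follow }\eta.
 \end{cases}
\]
In each case $f(A)$ is defined and belongs to $A$.

\emph{Step~3: continuity.}
We fix $A$ and distinguish four cases.

Suppose that $\mu(A)$ is an edge $e=(\eta,k)$. Every $B$ near $A$ meets the open set $\pi^{-1}(e)$ and misses the closed set $\pi^{-1}(\leftarrow,e)$, so $\mu(B)=e$. Moreover, $B$ follows $\eta$ if and only if $A$ does. Thus $f$ agrees near $A$ with $f_\eta$ or with $f_{\eta|k}$, and Step~1 applies.

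Suppose that $\mu(A)$ is a branch $\eta$. Then $A$ meets $\Sigma(\eta)$ and follows $\eta$, and the same holds for every $B$ near $A$. For such $B$, the element $\mu(B)$ is $\eta$ or an edge with branch $\eta$. Hence $f=f_\eta$ near $A$.

Suppose that $\mu(A)$ is a node $b$. The first element of $K_b$ is an edge, so the set of points lying over elements that precede $K_b$ is closed. Every $B$ near $A$ misses this set and meets $\Sigma(b)$, so $\mu(B)\in K_b$. We show that $f=f_b$ near $A$. By the definition of $f$, only those $B$ need attention for which $\mu(B)$ is an edge $e=(\eta,|b|)$ with node $b$ and $B$ follows $\eta$. There are two possibilities.
\begin{itemize}
\item The set $A$ meets $\pi^{-1}(C_{b\cat j})$ for some $j$. Then so does every $B$ near $A$. Such $B$ also misses the closed set $\Sigma(b)\setminus\bigcup_s\Sigma_{j+1}(b,s)$, so $j(e)>j$. By~\ref{L1} and~\ref{L2}, the cone $C_{b\cat j}$ precedes $\eta$ and is disjoint from $\pi(\Sigma(\eta))$. Hence $B$ does not follow $\eta$, and there is nothing to check.
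\item The set $A$ misses the clopen set $\pi^{-1}(C_b\setminus K_b)$. Then so does every $B$ near $A$. Write $B\cap\pi^{-1}(e)=\{e\}\times R'$. The points of $\Sigma(\eta)$ that do not lie over $e$ lie over elements preceding $K_b$ or over $C_b\setminus K_b$. Hence $B\cap\Sigma(\eta)=\{e\}\times R'$. Since $B$ follows $\eta$ and $K_b$ precedes $\eta$, we also have $B\cap\Sigma(b)=\{e\}\times R'$. Thus $B_\eta=R'$ and $B_b=\gamma_e(R')$, and~\eqref{eq:compatible} gives
\[
 f(B)=f_\eta(B)=(e,c_R(R'))=f_b(B).
\]
\end{itemize}

Finally, suppose that $\mu(A)=\eta^+$, and fix $l$. Every $B$ near $A$ meets $W_l(\eta)$ and misses $\pi^{-1}(\leftarrow,\eta]$, so $\mu(B)\in C_{\eta|l}\cap[\eta^+,\rightarrow)$. If $\mu(B)=\eta^+$, then $f(B)=\eta^+$. Otherwise, by~\ref{L3}, $\mu(B)$ lies in a cone $C_t$ with $\pi^{-1}(C_t)\subseteq W_l(\eta)$. The point $f(B)$ lies either over the block containing $\mu(B)$, or over an element of $[\mu(B),\zeta]$, where $\zeta$ is the branch of the edge $\mu(B)$. In the latter case $\zeta\in C_t$. Since $C_t$ is an interval and a union of blocks, $f(B)\in\pi^{-1}(C_t)\subseteq W_l(\eta)$ in both cases.
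\end{proof}

\subsection{The metrizable model}

We now discard the points $\eta^+$ and stretch each point of $E\times R$ into an arc. Let $V:=(T\times S)\sqcup(\Omega\times R)$, and let $\delta_w$, $w\in V$, be the unit vectors of the real Banach space $\ell^1(V)$. For an edge $e=(\eta,k)$ with node $b$, put
\[
 J_e:=\Bigl[\frac1{j(e)+3},\,1-\frac1{k+3}\Bigr]
\]
and
\begin{equation}\label{eq:arc}
 x(e,r,t):=(1-t)\,\delta_{(b,\gamma_e(r))}+t\,\delta_{(\eta,r)},\qquad r\in R,\quad t\in J_e.
\end{equation}
Let $I(e,r):=\{x(e,r,t):t\in J_e\}$, and define
\[
 X:=\{\delta_w:w\in V\}\cup\bigcup_{(e,r)\in E\times R}I(e,r)\subseteq\ell^1(V),
\]
with the norm topology. Different arcs have different two-point supports. Define $q:X\to Y$ by $q(\delta_w):=w$ and $q(I(e,r)):=\{(e,r)\}$.

\begin{proposition}\label{prop:metric}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The space $X$ is closed in $\ell^1(V)$, the arcs $I(e,r)$ are clopen in $X$, and $q$ is continuous.
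\item If the pattern is $n$-admissible, where $2\le n\le\infty$, then $X$ has a continuous selection for $\K(X)\cap\F_n(X)$.
\item If $Y$ is weakly orderable, then so is $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A limit of a sequence in $X$ is a nonnegative vector of norm one with at most two nonzero coordinates. If it has one, it is a unit vector. If it has two, then the sequence eventually has the same support and lies in a single compact arc. Thus $X$ is closed. Each arc is compact, and it is open in $X$ because it consists of the points at which two given coordinates are both nonzero. In particular, $q$ is continuous on the arcs.

If $x\in X$ and $\|x-\delta_{(b,s)}\|<2/(l+3)$, then~\eqref{eq:arc} shows that $x=\delta_{(b,s)}$ or $x\in I(e,r)$, where $e$ has node $b$, $\gamma_e(r)=s$ and $j(e)>l$. Hence $q(x)\in\Sigma_l(b,s)$. In the same way, $\|x-\delta_{(\eta,r)}\|<2/(l+3)$ implies $q(x)\in\Sigma_l(\eta,r)$.

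(b) Let $f$ be the selection from Proposition~\ref{prop:selection}. The map $A\mapsto q(A)$ from $\K(X)\cap\F_n(X)$ to $\F_n(Y)$ is continuous. Given $A$, put $y:=f(q(A))$. If $y\in V$, let $g(A):=\delta_y$. If $y=(e,r)$, let $g(A)$ be the point of $A\cap I(e,r)$ with the least parameter $t$. Then $g(A)\in A$ and $q(g(A))=y$.

If $y=(e,r)$, then $f(q(B))=y$ for all $B$ near $A$, because $y$ is isolated. The arc $I(e,r)$ is clopen and the minimum is continuous on the compact subsets of $J_e$, so $g$ is continuous at $A$.

If $y\in V$, let $U$ be an open neighborhood of $\delta_y$. The compact set $q(A\setminus U)$ does not contain $y$, so there are disjoint open sets $O\ni y$ and $O'\supseteq q(A\setminus U)$. For $B$ near $A$ we have $B\subseteq U\cup q^{-1}(O')$ and $f(q(B))\in O$. Hence $g(B)\in B\cap q^{-1}(O)\subseteq U$.

(c) Take a linear order on $Y$ with open rays. Compare points of $X$ by their images under $q$, and points of the same arc by their parameters. Each open ray of this order is the union of the preimage of an open ray of $Y$ and, possibly, a relatively open part of one arc. It is open by (a).
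\end{proof}

\subsection{The permutation lemma and proof of the main theorem}

The next lemma replaces the permutation step in~\cite[Lemma~3.4]{Gogic2026}. Although $X$ is highly disconnected, a continuous selection must respect all the symmetries of the pattern over at least one node.

\begin{lemma}\label{lem:permutation}
Let $f$ be a continuous selection for $[X]^{|R|}$. Then there are a node $b$ and an element $r_0\in R$ such that
\begin{equation}\label{eq:symmetric}
 f\bigl(\{\delta_{(b,\gamma(r))}:r\in R\}\bigr)=\delta_{(b,\gamma(r_0))}\qquad\text{for every }\gamma\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:index}, the index map $\iota:=\iota_f$ is locally constant on $\Conf_R(X)$. Consider the following elements of this space:
\[
 x^{b,\gamma}:=(\delta_{(b,\gamma(r))})_{r\in R},\qquad
 x^{\eta}:=(\delta_{(\eta,r)})_{r\in R},\qquad
 x^{e,t}:=(x(e,r,t))_{r\in R}.
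\]
Since $J_e$ is connected, $\iota(x^{e,t})$ does not depend on $t$. Denote it by $\iota_e$.

Let $e$ be an edge with node $b$, and let $t$ be the left endpoint of $J_e$. Each coordinate of $x^{e,t}$ is at distance $2/(j(e)+3)$ from the corresponding coordinate of $x^{b,\gamma_e}$. As $\Gamma$ is finite, there is $l(b)\in\N_0$ such that
\begin{equation}\label{eq:node-end}
 \iota_e=\iota(x^{b,\gamma_e})\qquad\text{for every edge $e$ with node $b$ and }j(e)\ge l(b).
\end{equation}
Similarly, if $t$ is the right endpoint of $J_{(\eta,k)}$, then each coordinate of $x^{(\eta,k),t}$ is at distance $2/(k+3)$ from that of $x^\eta$. Hence, for every branch $\eta$,
\begin{equation}\label{eq:branch-end}
 \iota_{(\eta,k)}=\iota(x^\eta)\qquad\text{for all sufficiently large }k.
\end{equation}

Suppose that the conclusion fails. Then for every node $b$ the function $\gamma\mapsto\iota(x^{b,\gamma})$ on $\Gamma$ takes at least two values. Every element of $\Gamma$ occurs infinitely often in $(\gamma_j)$. We can therefore construct a branch $\eta$ recursively so that $\eta(k)\ge l(\eta|k)$ for all $k$, and so that the elements
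\[
 u_k:=\iota\bigl(x^{\eta|k,\,\gamma_{\eta(k)}}\bigr)
\]
satisfy $u_k\ne u_{k-1}$ for all $k\ge1$. By~\eqref{eq:node-end}, $\iota_{(\eta,k)}=u_k$ for every $k$. This contradicts~\eqref{eq:branch-end}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Clearly (i) implies (ii). To prove that (ii) implies (iii), suppose that~\eqref{eq:primes} has a solution. By Lemma~\ref{lem:groups}, there is a group $G$ of permutations of an $m$-element set $S$ that has no fixed point and leaves an $n$-rule invariant. Let $X$ be the metrizable model of the $n$-admissible pattern $(S,S,G)$. By Proposition~\ref{prop:metric}, it is completely metrizable and has a continuous selection for $\F_n(X)$.

If $[X]^m$ had a continuous selection, Lemma~\ref{lem:permutation} would apply. The set on the left of~\eqref{eq:symmetric} is $\{\delta_{(b,s)}:s\in S\}$ for every $\gamma\in G$. Thus $\gamma(r_0)$ would be independent of $\gamma$, and $r_0$ would be a fixed point of $G$. This contradiction shows that (ii) fails.

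Now assume (iii), and let $f$ be a continuous selection for $\F_n(Z)$, where $Z$ is any Hausdorff space. Put $I:=\{1,\ldots,m\}$. Each $z\in\Conf_I(Z)$ determines an $n$-rule $c_z$ on $I$ by
\[
 f(\{z_i:i\in A\})=z_{c_z(A)},\qquad \emptyset\ne A\subseteq I,\quad |A|\le n.
\]
By Lemma~\ref{lem:index}, the map $z\mapsto c_z$ is locally constant. A permutation $\sigma$ of $I$ acts on families by $(\sigma z)_{\sigma(i)}:=z_i$ and on rules by $(\sigma c)(\sigma A):=\sigma(c(A))$. With these actions, $c_{\sigma z}=\sigma c_z$.

By (iii) and Lemma~\ref{lem:groups}, the stabilizer of any $n$-rule $c$ fixes a point of $I$. Choose such a point $\varphi(c)$ for one rule in each orbit, and extend $\varphi$ by $\varphi(\sigma c):=\sigma(\varphi(c))$. This is unambiguous. The formula
\[
 g(\{z_1,\ldots,z_m\}):=z_{\varphi(c_z)}
\]
is independent of the labeling, so it defines a selection for $[Z]^m$. Its index map $z\mapsto\varphi(c_z)$ is locally constant. Hence $g$ is continuous by Lemma~\ref{lem:index}, and (i) holds.

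(b) Take $R:=\{0,1\}$ and $S:=\Z/3\Z$, and let $\Gamma$ consist of the three maps $r\mapsto s+r$ with $s\in S$. The rules determined by
\[
 c_R(R):=0,\qquad c_S(\{s,s+1\}):=s,\qquad c_S(S):=0
\]
satisfy~\eqref{eq:compatible}, so this pattern is $\infty$-admissible. By Proposition~\ref{prop:metric}, its metrizable model $X$ is completely metrizable and has a continuous selection for $\K(X)$.

Suppose that $X$ has a linear order $<$ with open rays. Apply Lemma~\ref{lem:permutation} to the continuous selection $\min$ for $[X]^2$. If $r_0=0$, then
\[
 \delta_{(b,0)}<\delta_{(b,1)}<\delta_{(b,2)}<\delta_{(b,0)},
\]
and if $r_0=1$, the reverse inequalities hold. Both are impossible, so $X$ is not weakly orderable.

(c) Let $Y$ be the zero-dimensional model of the pattern used in (b). It is Hausdorff, first countable and zero-dimensional by Lemma~\ref{lem:topology}, and it has a continuous selection for $\F(Y)$ by Proposition~\ref{prop:selection}. It is not weakly orderable, by (b) and Proposition~\ref{prop:metric}(c).
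\end{proof}

\section{Consequences and examples}\label{sec:consequences}

We first compare the hyperspaces $\F_n(X)$ with one another, and then look at small cases and at the limits of the construction.

\subsection{Sets of bounded size}

We use the following theorem of Gutev~\cite{Gutev2010}: if a Hausdorff space $X$ has continuous selections for $\F_k(X)$ and for $[X]^{k+1}$, then it has a continuous selection for $\F_{k+1}(X)$. The positive half of the next corollary already follows from this theorem and~\cite{Cruz}. The negative half is new.

\begin{corollary}\label{cor:bounded}
Let $2\le n<m$ be integers. Every Hausdorff space $X$ with a continuous selection for $\F_n(X)$ has one for $\F_m(X)$ if and only if there is no prime $p$ with $n<p\le m$. The same equivalence holds in the class of completely metrizable spaces.
\end{corollary}

\begin{proof}
If there is no such prime, then no integer $k$ with $n<k\le m$ is a sum of primes greater than $n$. Theorem~\ref{thm:main}(a) gives a continuous selection for each $[X]^k$, and Gutev's theorem applies inductively. If $p$ is such a prime, Theorem~\ref{thm:main}(a) gives a completely metrizable space $X$ with a continuous selection for $\F_n(X)$ and none for $[X]^p\subseteq\F_m(X)$.
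\end{proof}

For a fixed $n$, all the failures occur in a single space.

\begin{corollary}\label{cor:single}
For every integer $n\ge2$ there is a completely metrizable space $X$ with a continuous selection for $\F_n(X)$, such that $[X]^m$ has a continuous selection exactly when $m$ is not a sum of primes greater than $n$.
\end{corollary}

\begin{proof}
For each $m$ that is such a sum, take a completely metrizable counterexample $X_m$ from Theorem~\ref{thm:main}(a), and let $X$ be the topological sum of these spaces. For $A\in\F_n(X)$, the least $m$ with $A\cap X_m\ne\emptyset$ is a locally constant function of $A$. Applying the selection of that summand to $A\cap X_m$ gives a continuous selection for $\F_n(X)$. A continuous selection for $[X]^m$ would restrict to one for $[X_m]^m$, so none exists for these $m$. For all other $m$, one exists by Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{Examples and limits}

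\begin{example}
The positive integers that are not sums of odd primes are $1$, $2$ and $4$. Thus a continuous weak selection guarantees a continuous selection for $[X]^m$ only when $m\in\{1,2,4\}$. The smallest counterexample is the metrizable model of the pattern in which $R=S=\Z/3\Z$ and $\Gamma$ is the group of rotations. It is a closed subset of a Banach space, it has a continuous weak selection, and it has no continuous selection for its three-point subsets.
\end{example}

\begin{example}
Every integer $m\ge10$ is a sum of primes that are at least $5$: this holds for $10,\ldots,14$, and one can then add copies of $5$. Hence a continuous selection for $\F_3(X)$, or for $\F_4(X)$, guarantees one for $[X]^m$ exactly when $m\in\{1,2,3,4,6,8,9\}$.
\end{example}

\begin{remark}
The metrizable models are nonseparable and contain arcs. Separability is excluded in parts (a) and (b) of Theorem~\ref{thm:main} by~\cite{Gutev2007}. The examples also cannot have covering dimension zero, since such metrizable spaces are orderable~\cite{Herrlich1965}. The space $Y$ of part (c) is not metrizable, because its points $\eta^+$ form a separable subspace whose one-sided neighborhoods admit no countable base. We do not know whether parts (b) and (c) can be combined, that is, whether there is a metrizable space $X$ with a continuous selection for $\F(X)$ that is not weakly orderable.
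\end{remark}

\end{document}
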